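\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pk}{\mathbb{P}^k}
\newcommand{\Hd}{\mathcal{H}_d}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dist}{\mathrm{dist}}

\title[Averaged Green measures]{Absolute Continuity of Averaged Green Measures\\ of Random Holomorphic Endomorphisms of $\mathbb{P}^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider compositions of independent random holomorphic endomorphisms of $\pk$, $k\geq2$, and the average of their random Green measures. We prove that this average has an $L^p$ density whenever the law of the maps is not carried by countably many proper real algebraic sets, however small its dimension. The same holds for all nearby laws. Absolute continuity therefore holds on an open and dense set of laws, and in particular for open families of finitely supported laws. For these laws the transfer operator has a spectral gap on $L^p$, and every bounded Borel observable satisfies the central limit theorem. We also prove absolute continuity for non-conformal stationary measures of the forward random orbits.
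\end{abstract}

\maketitle

\section{Introduction}

Let $\Hd\subset\mathbb{P}^N$ be the space of holomorphic endomorphisms of $\pk$ of algebraic degree $d\geq2$, and let $\vol$ be the Fubini--Study volume, normalized to have mass one. The \textit{Green measure} of $f\in\Hd$ is the limit of $d^{-kn}(f^n)^*\vol$. It is singular with respect to $\vol$ unless $f$ is a Latt\`es map \cite{Zd,BD}. This paper shows that in dimension $k\geq2$ an arbitrarily thin noise removes this singularity on average.

We fix a compact set $K\subset\Hd$. We denote by $\mathcal{P}(K)$ the set of probability measures on $K$, called \textit{laws}, with the weak topology. Given a law $m$, let $\mathbf{P}=m^{\otimes\mathbb{N}}$ on $\Omega=K^{\mathbb{N}}$, let $\theta$ be the shift, and for $\lambda=(f_0,f_1,\dots)$ put $F_{\lambda,n}=f_{n-1}\circ\dots\circ f_0$. The \textit{random Green measure}
$$\mu_\lambda=\lim_{n\to\infty}d^{-kn}F_{\lambda,n}^*\vol$$
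exists for every $\lambda$; see \cite{FW,dTh,Bay}. The measure $d\mu=d\mu_\lambda(x)\,d\mathbf{P}(\lambda)$ is invariant under $(\lambda,x)\mapsto(\theta\lambda,f_0(x))$. Its projection
$$\nu=\nu_m:=\int_\Omega\mu_\lambda\,d\mathbf{P}(\lambda)$$
is the \textit{averaged Green measure}. It is stationary for the Markov chain of random pre-images, whose transition operator is
$$P\varphi(x)=\int_K d^{-k}\sum_{f(y)=x}\varphi(y)\,dm(f).$$
Define $J_f$ by $f^*\vol=J_f\vol$. The chain acts on densities by the adjoint operator
$$Q_mh=\int_K d^{-k}J_f\cdot(h\circ f)\,dm(f),$$
which is bounded on each $L^p=L^p(\vol)$.

Bayraktar \cite{Bay} introduced this chain, and proved exponential mixing and central limit theorems for d.s.h.\ and H\"older observables. Those results do not describe $\nu$ itself, and they do not distinguish a random system from a single map. If $m$ has a density, as in \cite{FW}, then $\nu$ is obviously absolutely continuous. For singular $m$, deciding whether $\nu$ is absolutely continuous is a problem of Bernoulli convolution type. Here the system is non-linear and non-conformal, and it has critical points.

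We say that $m$ is \textit{Zariski diffuse} if it is not carried by a countable union of proper real algebraic subsets of $\mathbb{P}^N$. This condition is purely qualitative. It holds for any product of $2N$ non-atomic measures in real affine coordinates, even of Hausdorff dimension zero. It also holds for any law having such a component.

\begin{thm}\label{main}
Let $k\geq2$ and let $m\in\mathcal{P}(K)$ be Zariski diffuse. There exist $p>1$ and a neighborhood $\mathcal{U}$ of $m$ in $\mathcal{P}(K)$ such that for every $m'\in\mathcal{U}$:
\begin{itemize}
\item[(i)] $\nu_{m'}=h_{m'}\vol$ with $h_{m'}\in L^p$;
\item[(ii)] there are $C>0$ and $\vartheta<1$ such that
$$\Big\|Q_{m'}^nh-\Big(\int h\,d\vol\Big)h_{m'}\Big\|_{L^p}\leq C\vartheta^n\|h\|_{L^p}\qquad\text{for all } h\in L^p,\ n\geq0.$$
\end{itemize}
Moreover, $\nu_{m'}\to\nu_m$ in total variation as $m'\to m$.
\end{thm}

The laws $m'$ need not be diffuse. Since empirical measures converge weakly, and $(1-\epsilon)m_0+\epsilon m$ is Zariski diffuse whenever $m$ is, we obtain:

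\begin{cor}\label{generic}
Let $k\geq2$. If $K$ has non-empty interior, then the laws satisfying \textup{(i)} and \textup{(ii)} for some $p>1$ contain an open and dense subset of $\mathcal{P}(K)$. If $g_1,g_2,\dots$ are independent samples of a Zariski diffuse law, then almost surely, for all large $M$, \textup{(i)} and \textup{(ii)} hold for the uniform law on $g_1,\dots,g_M$ and on every nearby $M$-tuple.
\end{cor}

For finitely supported laws, absolute continuity is usually obtained either for almost every parameter \cite{So}, or from arithmetic information on the parameters \cite{Bou,BQ,Va}. Corollary \ref{generic} has no exceptional parameters and no arithmetic hypothesis. Robust results of this kind are known for random \textit{diffeomorphisms} close to volume preserving ones \cite{BLOR,DD,BZ}; see also \cite{BEFR}. Our system is far from that regime, since its local inverses contract, and the $\mu_\lambda$ may live on Cantor sets of very small dimension.

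Real algebraic sets cannot be replaced by complex ones in the hypothesis. For small real perturbations of $(z_1^2-c,\dots,z_k^2-c)$ with $c$ large, $\nu$ is carried by $\R^k$.

Next, we remove all regularity assumptions from the limit theorems of \cite{Bay}. For a single map, bounded observables admit no rate of mixing at all.

\begin{thm}\label{CLT}
Let $m$ satisfy \textup{(i)} and \textup{(ii)}. There are $C>0$ and $\vartheta<1$ such that for all bounded Borel functions $\varphi,\psi:\pk\to\R$ with $\int\varphi\,d\nu=0$,
$$\Big|\int\varphi(x)\,\psi(F_{\lambda,n}(x))\,d\mu\Big|\leq C\vartheta^n\|\varphi\|_\infty\|\psi\|_\infty.$$
Furthermore, $n^{-1/2}\sum_{j<n}\varphi(F_{\lambda,j}(x))$ converges in law under $\mu$ to a centered Gaussian, and the same holds along the stationary chain of pre-images. The variance vanishes if and only if $\varphi(x)=u(f_0(x))-u(x)$ $\mu$-a.e.\ for some $u\in L^2(\nu)$.
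\end{thm}

Finally, the method applies to the forward chain $x\mapsto f(x)$. For random surface diffeomorphisms and automorphisms, stationary measures have been classified in the hyperbolic case; see \cite{BRH,CD}. In the next statement the exponents may have any signs.

\begin{thm}\label{forward}
Let $m$ be Zariski diffuse. Let $\eta$ be an ergodic probability measure with $\int f_*\eta\,dm(f)=\eta$ and $\log J_f(x)\in L^1(m\otimes\eta)$. If the Lyapunov exponents of $\eta$ are not all equal, then $\eta$ is absolutely continuous.
\end{thm}

The proof of Theorem \ref{main} has three steps. In Section \ref{flat} we show that a diffuse law makes stationary measures look like Lebesgue measure along a sequence of scales. This gives an exact formula for their Furstenberg entropy, on $\pk$ and on every flag bundle. In Section \ref{fields} we compare these formulas and deduce that the dynamics preserves no measurable field of probability measures on directions. In Section \ref{gap} we show that a failure of the spectral gap would produce oscillating half-densities, whose microlocal defect measure would be such a field.

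The relation between entropy, exponents and invariant fields goes back to Furstenberg and Ledrappier \cite{Led}; see \cite{BRH2} for a recent treatment. Pseudodifferential operators were used to obtain spectral gaps for conservative random diffeomorphisms by DeWitt and Dolgopyat \cite{DD}. In Section \ref{gap} the entropy formula takes the place of the invariant volume.

The method does not apply when $k=1$, because the uniform measure on directions is then invariant. The neighborhood $\mathcal{U}$ is not effective, and we do not determine how many maps are needed in Corollary \ref{generic}.

\section{Background}

\subsection{The chain of pre-images}
We have $f_0^*\mu_{\theta\lambda}=d^k\mu_\lambda$, and $\mu_\lambda$ is the Monge--Amp\`ere measure of a continuous quasi-potential bounded independently of $\lambda$; see \cite{FW,Bay}. By the Chern--Levine--Nirenberg inequality, $\log J_f$ is bounded in $L^1(\mu_\lambda)$ uniformly in $f\in K$ and $\lambda$. Also $\nu$ gives no mass to proper complex algebraic sets, and it is the weak limit of $(Q_m^n1)\vol$. For continuous $\varphi$, the sum $\sum_{f(y)=x}\varphi(y)$, counted with multiplicity, is continuous in $(f,x)$.

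Let $m$ be Zariski diffuse. Remove from $K$ a countable union of proper real algebraic sets of maximal $m$-measure. We obtain a Borel set $K_1$ such that $m(K_1)>0$ and $m|_{K_1}$ gives no mass to any proper real algebraic set.

\begin{lem}\label{unique}
If $m$ is Zariski diffuse, then $P^n\varphi(x)\to\int\varphi\,d\nu$ for every continuous $\varphi$ and every $x$. In particular $\nu$ is the only stationary measure of the chain, and the chain is mixing.
\end{lem}

\begin{proof}
We follow Briend and Duval \cite{BrD}. As $\nu$ is stationary, it suffices to show that $P^n\varphi(x)-P^n\varphi(x')\to0$. Let $g_0,g_1,\dots\in K$ and $G_n=g_0\circ\dots\circ g_{n-1}$.

Suppose first that $x,x'$ are regular values of every $G_n$. Given $l$, choose a topological disc $\Delta$ in the line $L$ through $x,x'$ which contains both points and no critical value of $G_l$. An inverse branch of $G_n$ on $\Delta$ yields $d^k$ inverse branches of $G_{n+1}$, unless its image meets the critical values of $g_n$. The curve $G_n^{-1}(L)$ has degree $d^{(k-1)n}$ and no component in that hypersurface. By B\'ezout's theorem this exception concerns $O(d^{(k-1)n})$ branches. Hence $G_n$ has at least $(1-Cd^{-l})d^{kn}$ inverse branches on $\Delta$. Their total area is $O(d^{(k-1)n})$, so all but $o(d^{kn})$ of them have area $o(1)$. By the area--diameter inequality of \cite{BrD}, these send $x$ and $x'$ to points at distance $o(1)$. Letting $l\to\infty$ gives $d^{-kn}G_n^*(\delta_x-\delta_{x'})\to0$.

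Now let the $g_n$ be independent with law $m$, and let $l$ be the first index with $g_l\in K_1$. Almost surely the pre-images of $x,x'$ under $G_l$ are regular values of all the maps $g_l\circ\dots\circ g_n$. Indeed, once the other maps are fixed, failure is a proper algebraic condition on $g_l$. We apply the first case to these pre-images and take expectations.
\end{proof}

\subsection{Edge measures}
For a closed subgroup $L\subset\GL_k(\C)$, let $Y\to\pk$ be the bundle with fiber $\GL_k(\C)/L$ associated with the tangent bundle. We call $Y$ a \textit{homogeneous bundle}. The \textit{flag bundles} are the bundles of partial complex flags in the cotangent spaces, including $\pk$ itself.

Off its critical set, $f$ lifts to a local diffeomorphism of $Y$, again denoted by $f$. We regard $J_f$ as a function on $Y$. A local holomorphic vector field also lifts to $Y$. The value of the lift at $y$ is a surjective $\R$-linear function of the $1$-jet of the field at the base point of $y$.

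An \textit{edge measure} on $Y$ is the distribution $\Pi$ of a random pair $(f,y)\in K\times Y$ with the following properties:
\begin{itemize}
\item $f$ has law $m$, and $\log J_f(y)$ is integrable;
\item $y$ and $f(y)$ have the same distribution $\sigma$;
\item every Borel function with $\varphi(f(y))=\varphi(y)$ almost surely is constant $\sigma$-a.e.
\end{itemize}
It defines an ergodic stationary Markov chain $(y_n,f_n)_{n\in\mathbb{Z}}$ with $y_{n+1}=f_n(y_n)$. Let $\Pi_f$ be the distribution of $y$ given $f$. We call $\Pi$ \textit{regular} if $\Pi_f\ll\sigma$ and $f_*\Pi_f\ll\sigma$ for $m$-a.e.\ $f$, and we then put $\rho_f=d\Pi_f/d\sigma$. With $I$ denoting mutual information and $H$ entropy, let
$$I^+=I(f;y),\qquad I^-=I(f;f(y)),\qquad\Phi=H\big(y\mid f,f(y)\big)\leq k\log d.$$
If $I^+$ and $I^-$ are finite, then $\Pi$ is regular.

For Zariski diffuse $m$ we use two edge measures on $\pk$, and write $x_n$ for $y_n$.
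\begin{itemize}
\item The \textit{backward} edge measure has $\sigma=\nu$ and $\Pi_f=d^{-k}f^*\nu$. It is the distribution of $(f_0,x)$ under $\mu$. Here $f_{-1}$ is independent of $(x_0,f_0,f_1,\dots)$, and $x_{-1}$ is uniform among the pre-images of $x_0$. Thus $I^-=0$ and $\Phi=k\log d$.
\item A \textit{forward} edge measure is $m\otimes\eta$, with $\eta$ as in Theorem \ref{forward}. Here $f_0$ is independent of $(x_0,f_{-1},x_{-1},\dots)$, and $I^+=0$.
\end{itemize}

Let $\mathbb{P}T^*$ be the bundle of \textit{real} lines in the cotangent spaces of $\pk$. An \textit{invariant field} for an edge measure on $\pk$ is a measurable family of probability measures $\kappa_x$ on $\mathbb{P}T_x^*$ such that $f_*\kappa_x=\kappa_{f(x)}$ for $\Pi$-a.e.\ $(f,x)$. We shall use the following invariance principle.

\begin{thm}[\cite{Led}; see also \cite{AV}]\label{IP}
Let $S$ be an invertible ergodic transformation of a Lebesgue probability space. Let $\B$ be a $\sigma$-algebra with $S^{-1}\B\subset\B$ whose translates generate. Let $A$ be a $\B$-measurable cocycle in $\GL_n(\R)$ such that $\log\|A^{\pm1}\|$ is integrable and all Lyapunov exponents are equal. Then every measurable family of probability measures on the projective space satisfying $A(w)_*\kappa_w=\kappa_{Sw}$ is $\B$-measurable.
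\end{thm}

\subsection{Blow-ups}
Fix a Riemannian metric on $Y$. For a finite measure $\alpha$, let $\alpha^{y,r}$ be the image of $\alpha/\alpha(B(y,r))$ under $r^{-1}\exp_y^{-1}$. It is a measure on $T_yY$. Covering by sets of diameter less than $r$ gives, for finite measures $\alpha,\beta$ and compact $Y_0\subset Y$,
\begin{equation}\label{cover}
\int_{Y_0}\frac{\beta(B(y,Rr))}{\alpha(B(y,r))}\,d\alpha(y)\leq C(R,Y_0)\,\|\beta\|.
\end{equation}
In particular, for $y$ with distribution $\alpha$, the random measures $\alpha^{y,r}$ are tight in the vague topology. By the Besicovitch differentiation theorem, if $\alpha=\rho\sigma$ then
\begin{equation}\label{besi}
|\alpha-\rho(y)\sigma|\,(B(y,r))=o\big(\sigma(B(y,r))\big)\qquad\text{for $\sigma$-a.e.\ }y.
\end{equation}
We call $\sigma$ \textit{flat along} $r_j\to0$ if, for $\sigma$-a.e.\ $y$, the measures $\sigma^{y,r_j}$ converge vaguely to a Lebesgue measure on $T_yY$. By \eqref{besi}, every $\alpha\ll\sigma$ is then flat along $r_j$.

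\subsection{Microlocal defect measures}
Let $u_n\to0$ weakly in $L^2(\vol)$. By \cite{Ge,Ta}, along a subsequence there is a positive measure $\kappa$ on the cosphere bundle such that $\langle Au_n,u_n\rangle\to\int a\,d\kappa$ for every classical pseudodifferential operator $A$ of order zero with principal symbol $a$. We push $\kappa$ to $\mathbb{P}T^*$ and call it the \textit{defect measure} of $(u_n)$. It has the following properties.
\begin{itemize}
\item[(D1)] Its projection to $\pk$ is the weak limit of $|u_n|^2\vol$.
\item[(D2)] If $\varphi$ is continuous, then $(\varphi u_n)$ has defect measure $|\varphi|^2\kappa$.
\item[(D3)] If $(u_n')$ has defect measure $\kappa'$, then $\|\kappa-\kappa'\|\leq\limsup\|u_n-u_n'\|\,(\|u_n\|+\|u_n'\|)$.
\item[(D4)] If $f_n\to f$ in $\Hd$, then off the critical set of $f$ the defect measure of $J_{f_n}^{1/2}\cdot(u_n\circ f_n)$ is $f^*\kappa$.
\end{itemize}
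Property (D3) holds because the essential norm of $A$ is $\sup|a|$. Property (D4) is the change of variables rule for symbols. It allows $f_n$ to vary because the conjugate of $A$ by a diffeomorphism depends continuously, in operator norm, on the diffeomorphism in the $C^\infty$ topology.

\section{Entropy of stationary measures}\label{flat}

In this section and the next, $m$ is Zariski diffuse. Our goal here is the following formula.

\begin{thm}\label{formula}
Let $\Pi$ be an edge measure on a flag bundle $Y$, with $I^+=0$ or $I^-=0$. Then $I^+$ and $I^-$ are finite and
$$I^+-I^-+\Phi=\int\log\widehat J_f(y)\,d\Pi,$$
where $\widehat J_f$ is the real Jacobian of the lift of $f$ to $Y$.
\end{thm}

The integral does not depend on the volume form used to define $\widehat J_f$. The main step is the next proposition.

\begin{prop}\label{flatness}
If $\Pi$ is a regular edge measure on a homogeneous bundle, then $\sigma$ is flat along some sequence $r_j\to0$.
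\end{prop}

\begin{proof}
\textit{Step 1: maps close to the identity.} Fix a countable base of relatively compact open sets $O\subset Y$. By regularity, $f\mapsto\Pi_f$ and $f\mapsto f_*(\Pi_f|_O)$ are measurable maps into the separable space $L^1(\sigma)$. By Lusin's theorem they are all continuous on a compact set $K_2\subset K_1$ of positive measure. Since $m|_{K_1}$ has no atoms, there are $g_j\to g$ in $K_2$ with $r_j:=\dist(g_j,g)>0$.

We may assume that $(g_j-g)/r_j$ converges to a tangent vector $X\ne0$ of $\Hd$ at $g$. This is a non-zero holomorphic section of $g^*T\pk$. Hence $Z=(Dg)^{-1}X$ is a non-zero rational vector field on $\pk$, which we lift to $Y$.

Let $O$ be such that $g$ is a diffeomorphism near $\overline O$, and let $\alpha=\Pi_g|_O$. In coordinates, the maps $t_j=g^{-1}\circ g_j$ satisfy $t_j=\mathrm{id}+r_jZ+o(r_j)$ in $C^1(O)$. Moreover
\begin{equation}\label{TV}
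\|(t_j)_*\alpha-\alpha\|\leq\|\Pi_{g_j}-\Pi_g\|+\big\|(g_j)_*(\Pi_{g_j}|_O)-g_*(\Pi_g|_O)\big\|\longrightarrow0.
\end{equation}

\textit{Step 2: periods.} Let $y$ be a random point with distribution $\sigma$. We call a random vector $v\in T_yY$ a \textit{period} if the vague distance between $\sigma^{y,r_j}$ and its translate by $v$ tends to $0$ in probability. We also use this word on events of positive probability.

Apply \eqref{cover} with $\beta=|(t_j)_*\alpha-\alpha|$. By \eqref{TV}, the blow-ups of $\alpha$ and $(t_j)_*\alpha$ at scale $r_j$ are asymptotic in probability. The second is asymptotic to the translate of the first by $Z(y)$. By \eqref{besi}, $Z(y)$ is therefore a period on the event $y\in A$, where $A$ is the set of non-critical points of $g$ at which $\rho_g>0$. Note that $\sigma(A)>0$.

Periods are transported by the chain. Indeed, if $f$ is a diffeomorphism on $O$, then $\Pi_f|_O$ and its image are both absolutely continuous with respect to $\sigma$. We apply \eqref{besi} to both and use tightness. This shows that $\sigma^{y_1,r_j}$ is asymptotic in probability to the image of $\sigma^{y_0,r_j}$ under $Df_0$, up to a tight scalar factor with tight inverse. So if $v$ is a period at $y_1$, then $(Df_0)^{-1}v$ is a period at $y_0$.

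\textit{Step 3: the periods are dense.} Let $l\geq0$ be the first time with $f_l\in K_1$, and $n>l$ the first later time with $y_n\in A$. Both are finite by ergodicity. By Step 2,
$$v=\big((f_{n-1}\circ\dots\circ f_0)^*Z\big)(y_0)$$
is a period at $y_0$. We claim that, given $y_0$, the distribution of $v$ gives no mass to any proper closed subgroup $\Gamma$ of $T_{y_0}Y$.

Fix the values of $l$ and $n$. Given $y_0$, the word $(f_0,\dots,f_{n-1})$ has density $\prod_i\rho_{f_i}(y_i)$ with respect to $m^{\otimes n}$. So we may fix all the maps except $f_l$, and show that the set of $f_l\in K_1$ with $v\in\Gamma$ is $m$-null. Let $x$ be the base point of $y_l$, and let $Z'\neq0$ be the pull-back of $Z$ by $f_{n-1}\circ\dots\circ f_{l+1}$.

As $d\geq2$, the $2$-jets at $x$ of elements of $\Hd$ are dense among all $2$-jets of maps at $x$. Any two non-vanishing germs of vector fields are conjugate. Therefore the rational map sending $f_l$ to the $1$-jet of $f_l^*Z'$ at $x$ is dominant. The vector $v$ is a surjective $\R$-linear function of this jet. Finally, $\Gamma\subset\ell^{-1}(\mathbb{Z})$ for some real linear form $\ell\neq0$. Hence the condition $v\in\Gamma$ confines $f_l$ to countably many proper real algebraic sets. This proves the claim.

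Take copies $v_1,v_2,\dots$ of $v$ which are independent given $y_0$. By the claim, they almost surely generate a dense subgroup of $T_{y_0}Y$. In any limit in law of $(y_0,(v_i),\sigma^{y_0,r_j})$, the limit measure is invariant under all the $v_i$, so it is a Lebesgue measure. Thus $\sigma^{y_0,r_j}$ converges in probability to the normalized Lebesgue measure, and almost surely along a subsequence.
\end{proof}

Now let $Y$ be a flag bundle. Choose finitely many disjoint chart domains with $\sigma$-null boundaries whose closures cover $Y$. Let $\D_r$ be the partition into cubes of side $r\leq1$ in these charts, and $\D_r(y)$ the cell of $y$. Put
$$i_r(f,y)=\log\frac{f_*\Pi_f\big(\D_r(f(y))\big)}{\Pi_f\big(\D_r(y)\big)},\qquad I_r^+=I\big(f;\D_r(y)\big),\qquad I_r^-=I\big(f;\D_r(f(y))\big).$$
Since $y$ and $f(y)$ have the same distribution,
\begin{equation}\label{ir}
\int i_r\,d\Pi=I_r^--I_r^+.
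\end{equation}
We also have $I_r^\pm\to I^\pm$ as $r\to0$. Indeed $I_r^\pm\leq I^\pm$, and mutual information is lower semicontinuous.

\begin{lem}\label{UI}
The functions $i_r$ are uniformly integrable.
\end{lem}

\begin{proof}
Let $T\geq1$ and consider the event $|\log J_f(y)|\leq T$. On this event, $f$ and its local inverse are $e^{C_0T}$-Lipschitz on the balls of radius $e^{-C_0T}$ about $y$ and $f(y)$. Given $f$ and one of the two cells $\D_r(y)$, $\D_r(f(y))$, there are then at most $e^{CT}$ possibilities for the other. For $r\leq e^{-2C_0T}$ this follows from the Lipschitz bounds and the fact that a point has at most $d^k$ pre-images. For larger $r$, the total number of cells is at most $e^{CT}$.

Write $i_r=a_r-b_r$. Here $e^{-a_r}$ is the conditional probability of $\D_r(y)$ given $f$ and $\D_r(f(y))$, and $e^{-b_r}$ is defined with the two cells exchanged. The count above gives
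$$\Pi\{a_r>(C+1)T\}\leq\Pi\{|\log J_f|>T\}+e^{-T},$$
and likewise for $b_r$. The right side is integrable in $T$ and does not depend on $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
By \eqref{ir} and Lemma \ref{UI}, $I_r^+-I_r^-$ is bounded. So $I^\pm$ are both finite and $\Pi$ is regular. By Proposition \ref{flatness}, the measures $\sigma$, $\Pi_f$ and $f_*\Pi_f$ are flat along a sequence $r=r_j$.

Compute $\widehat J_f$ in the chosen charts. Let $O$ be a neighborhood of $y$ on which $f$ is injective, and let $\pi(f,y)$ be the conditional probability of $y$ given $f$ and $f(y)$. The rescaled set $O\cap f^{-1}\D_r(f(y))$ is close to a parallelepiped of volume $\widehat J_f(y)^{-1}$. Flatness and \eqref{besi} give, for $\Pi$-a.e.\ $(f,y)$,
$$\widehat J_f(y)^{-1}\,\Pi_f(\D_r(y))\ \sim\ \Pi_f\big(O\cap f^{-1}\D_r(f(y))\big)\ \sim\ \pi(f,y)\,f_*\Pi_f\big(\D_r(f(y))\big).$$
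Hence $i_{r_j}\to-\log\pi-\log\widehat J_f$ almost everywhere. Since $-\int\log\pi\,d\Pi=\Phi$, the theorem follows from Lemma \ref{UI} and \eqref{ir}.
\end{proof}

For the backward edge measure on $\pk$, Theorem \ref{formula} reads
\begin{equation}\label{max}
\int\log\rho_f\,d\Pi=I^+=\Lambda:=\int\log(d^{-k}J_f)\,d\Pi.
\end{equation}

\section{Invariant fields of directions}\label{fields}

\begin{thm}\label{nofield}
If $k\geq2$, then the backward edge measure has no invariant field.
\end{thm}

We first apply the entropy formula on two different flag bundles.

\begin{lem}\label{equal}
If the backward edge measure, or a forward edge measure, has an invariant field, then its Lyapunov exponents are all equal.
\end{lem}

\begin{proof}
Let $T^*_{x_0}=E_1\oplus\dots\oplus E_s$ be the Oseledets splitting of the cotangent cocycle, with distinct exponents $\chi_1,\dots,\chi_s$. We number the exponents monotonically, in such a way that $U_i=E_1\oplus\dots\oplus E_i$ is a function of $(x_0,f_0,f_1,\dots)$ in the backward case, and of $(x_0,f_{-1},x_{-1},\dots)$ in the forward case.

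The field $\kappa$ defines an invariant measure on the bundle $\mathbb{P}T^*$ over the chain. By Birkhoff's theorem, almost every direction $\xi$ has the same exponent in positive and in negative time, so it lies in some $E_i$. The index $i$ is determined by $(x_0,\xi)$ and the past of the chain. It is also determined by $(x_0,\xi)$ and the future. Past and future are independent given $x_0$, so $i$ depends only on $(x_0,\xi)$.

Fix an index $i$ which occurs with positive probability. Let $W_x$ be the smallest complex subspace carrying the part of $\kappa_x$ of index $i$. Then $W$ is invariant, it has constant dimension $w\geq1$, and $W_{x_0}\subset E_i$ almost surely.

Suppose that $i>1$. The processes $(x_0,U_i)$ and $(x_0,W_{x_0}\subset U_i)$ define edge measures on two flag bundles. By the choice of $U_i$, both satisfy $I^-=0$ in the backward case and $I^+=0$ in the forward case. As $W$ is a function of $x$, they have the same $I^+$, $I^-$ and $\Phi$. By Theorem \ref{formula}, their mean logarithmic Jacobians agree. The second bundle fibers over the first with vertical tangent space $\mathrm{Hom}(W,U_i/W)$. Therefore
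$$2w\sum_{j<i}(\chi_j-\chi_i)\dim E_j=0.$$
This is impossible, since all the terms have the same sign.

So $i=1$. The same comparison, applied to $x_0$ and $(x_0,W_{x_0})$, gives $2w\sum_{j>1}(\chi_j-\chi_1)\dim E_j=0$. Hence $s=1$.
\end{proof}

\begin{lem}\label{smooth}
Let $\kappa$ be an invariant field for the backward edge measure. There are a ball $B$ with $\nu(B)>0$, a point $x_0\in B$, and isomorphisms $H(x):T_x\to T_{x_0}$ depending holomorphically on $x\in B$, such that $\kappa_x=H(x)^*\kappa_{x_0}$ for $\nu$-a.e.\ $x\in B$.
\end{lem}

\begin{proof}
By Lemma \ref{equal}, the tangent cocycle has a single exponent $\chi$. By \eqref{max}, $2k\chi-k\log d=I^+\geq0$, so $\chi>0$. After grouping the steps of the chain in blocks of fixed length, we may assume that
\begin{equation}\label{contract}
\int\log\|Df(x)^{-1}\|\,d\Pi<-1.
\end{equation}
The new chain is again a mixing chain of uniformly chosen pre-images.

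\textit{Plaques.} Embed $\pk$ in a Euclidean space and fix a large constant $a$. Let $c(f,x)$ be the dyadic cube containing $x$ of generation $\lfloor a(1+|\log J_f(x)|)+t\rfloor$. By Fubini's theorem we can choose $t\in[0,1]$, and translate the dyadic grid, so that the distance from $x$ to $\{x':c(f,x')\neq c(f,x)\}$ has $\Pi$-integrable logarithm. For $a$ large, $c(f,x')=c(f,x)$ implies
$$\dist(x,x')\leq2\|Df(x)^{-1}\|\,\dist(f(x),f(x')),\qquad\|Df(x)^{-1}Df(x')-\mathrm{Id}\|\leq\tfrac12.$$
Here and below, derivatives are read in the standard affine charts centered at the points of the reference orbit.

Let $\B$ be generated by the $f_n$ and $c_n=c(f_n,x_n)$ for $n<0$. Let $D_n$ be the set of points $x'$ having a backward orbit $x'_{-1},\dots,x'_{-n}$ under $f_{-1},\dots,f_{-n}$ with cubes $c_{-1},\dots,c_{-n}$. Such an orbit is unique. We call $D=\bigcap_nD_n$ the \textit{plaque} of the orbit. By \eqref{contract}, almost surely
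\begin{equation}\label{shrink}
\dist(x_{-n},x'_{-n})\leq Ce^{-n/4}\qquad\text{for all }x'\in D.
\end{equation}
For the same reason, the maps and cubes at all times determine the orbit, so the translates of $\B$ generate.

By the ergodic theorem, $J_{f_{-n}}(x_{-n})$ is at least $e^{-o(n)}$, and so is the distance from $x_{-n}$ to the points with another cube. Induction on $n$, using \eqref{contract}, then shows that $D$ contains a ball $B$ centered at $x_0$. In particular $\nu(D)>0$. All inverse branches are equally likely, so the distribution of $x_0$ given the last $n$ maps and cubes is $\nu|_{D_n}$, normalized. Hence the distribution of $x_0$ given $\B$ is $\nu|_D$, normalized.

\textit{Holonomies.} Put $G_n=f_{-1}\circ\dots\circ f_{-n}$ and
$$H_n(x')=DG_n(x_{-n})\,DG_n(x'_{-n})^{-1},\qquad x'\in D.$$
As there is a single exponent, $\|DG_n(x_{-n})\|\,\|DG_n(x_{-n})^{-1}\|=e^{o(n)}$. With \eqref{shrink}, this gives $H_{n+1}H_n^{-1}=\mathrm{Id}+O(e^{-n/4+o(n)})$. So $H_n$ converges uniformly on $D$ to a map $H$, which is bounded with bounded inverse and holomorphic on $B$. The limit is unchanged if the charts are modified by exponentially small amounts. Therefore these holonomies identify the tangent spaces along each plaque consistently, and they commute with the derivative cocycle.

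Choose a $\B$-measurable frame on each plaque which is invariant under holonomy. In these frames the cotangent cocycle over the inverse shift is $\B$-measurable. There is a set in $\B$ of positive measure on which the frames are uniformly bounded, with bounded inverse, along the whole plaque. The cocycle induced on this set differs from the induced derivative cocycle by bounded factors. It is therefore integrable and has equal exponents. By Theorem \ref{IP}, the field $\kappa$ read in these frames is $\B$-measurable there. This means that $\kappa_{x'}=H(x')^*\kappa_{x_0}$ for $\nu$-a.e.\ $x'\in D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nofield}]
Suppose that $\kappa$ is an invariant field. By Lemma \ref{smooth} and ergodicity, almost all the $\kappa_x$ belong to the $\GL_k(\C)$-orbit of $\kappa_{x_0}$. Let $L$ be the stabilizer of $\kappa_{x_0}$. For $k\geq2$, the group $\GL_k(\C)$ preserves no probability measure on the real lines of $\C^k$. As this group is connected, $\GL_k(\C)/L$ has positive dimension.

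Thus $\kappa$ is an invariant measurable section of a homogeneous bundle $Y$ with $\dim Y>\dim\pk$. It lifts $\Pi$ to a regular edge measure on $Y$. By Lemma \ref{smooth}, the lifted measure $\sigma$ gives positive mass to the graph of a smooth section over $B$. By \eqref{besi}, at almost every point of this graph the blow-ups of $\sigma$ concentrate on a proper linear subspace. This contradicts Proposition \ref{flatness}.
\end{proof}

\section{The spectral gap}\label{gap}

Let $k\geq2$, let $m$ be Zariski diffuse, and let $\Pi$ be its backward edge measure. We use only three facts about $m$: Lemma \ref{unique}, the identity \eqref{max} and Theorem \ref{nofield}. Theorem \ref{main} follows from the next compactness statement, in which the functions are complex valued.

\begin{prop}\label{compact}
Let $m_n\to m$ in $\mathcal{P}(K)$, let $p_n>1$ tend to $1$, and let $z_n\in\C$ with $|z_n|\geq1$. Suppose that $\|h_n\|_{p_n}=1$ and
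$$\epsilon_n:=\|Q_{m_n}h_n-z_nh_n\|_{p_n}=o(p_n-1).$$
Then $\nu=h_m\vol$ with $h_m\in L^1$, and a subsequence of $(h_n)$ converges in $L^1$ to $\zeta h_m$ for some $|\zeta|=1$.
\end{prop}

We pass to subsequences freely. Write $h_n=|h_n|e^{i\alpha_n}$ and put
$$\gamma_n=|h_n|^{p_n},\qquad\psi_n=\gamma_n^{1/2}e^{i\alpha_n},\qquad U_f\psi=(d^{-k}J_f)^{1/2}\cdot(\psi\circ f).$$
Each $U_f$ is an isometry of $L^2$. On $K\times\pk$ we consider the probability measure
$$d\Pi_n=d^{-k}J_f(x)\,\gamma_n(f(x))\,dm_n(f)\,d\vol(x)$$
and the function $u_n(f,x)=\gamma_n(x)/\gamma_n(f(x))$. Note that $\int u_n\,d\Pi_n\leq C:=\sup d^{-k}J_f$.

\begin{lem}\label{weak}
We have $\gamma_n\vol\to\nu$ and $\Pi_n\to\Pi$ weakly, and $z_n\to z$ with $|z|=1$. Furthermore,
\begin{equation}\label{phase}
\int\big|e^{i\alpha_n(f(x))}-ze^{i\alpha_n(x)}\big|^2d\Pi_n\to0,\qquad\liminf_{n\to\infty}\int u_n^b\,d\Pi_n\geq1\quad\text{for }0<b<1.
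\end{equation}
\end{lem}

\begin{proof}
Let $a_n=1-1/p_n$. We pair $Q_{m_n}h_n-z_nh_n$ with $|h_n|^{p_n-1}e^{-i\alpha_n}$, which has norm one in the dual of $L^{p_n}$. This gives
\begin{equation}\label{pair}
\Big|\int u_n^{a_n}e^{i\alpha_n(f(x))-i\alpha_n(x)}\,d\Pi_n-z_n\Big|\leq\epsilon_n.
\end{equation}
Hence $\int u_n^{a_n}d\Pi_n\geq1-\epsilon_n$. Since $u^{a}\leq1+au$ for $0<a<1$, it follows that $u_n^{a_n}\to1$ in $L^1(\Pi_n)$. Then \eqref{pair} shows that $|z_n|\to1$, and gives the first part of \eqref{phase}. For the second part, Jensen's inequality gives $\int u_n^bd\Pi_n\geq(1-\epsilon_n)^{b/a_n}$ for large $n$, and the right side tends to $1$.

Next, we multiply the inequality $|h_n|\leq Q_{m_n}|h_n|+|Q_{m_n}h_n-z_nh_n|$ by $|h_n|^{p_n-1}$. The result says that $\gamma_n\vol$ is bounded by the projection of $u_n^{a_n}\Pi_n$ to $\pk$, plus a measure of mass at most $\epsilon_n$. The projection of $\Pi_n$ is $(Q_{m_n}\gamma_n)\vol$. So $\|Q_{m_n}\gamma_n-\gamma_n\|_1\to0$, and every weak limit of $\gamma_n\vol$ is stationary for $m$. By Lemma \ref{unique}, $\gamma_n\vol\to\nu$, and hence $\Pi_n\to\Pi$.
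\end{proof}

The next lemma is where the entropy formula is used. It says that the oscillations of $\psi_n$ are transported with the same weights as the measure $\nu$.

\begin{lem}\label{almost}
For every $\delta>0$ there is a continuous function $q_f(x)>0$ on $K\times\pk$, with $\int q\,d(m\otimes\nu)=1$, such that
$$\int\big(\sqrt{q}-\sqrt{\rho}\,\big)^2d(m\otimes\nu)\leq\delta\qquad\text{and}\qquad\limsup_{n\to\infty}\int\|U_f\psi_n-z\sqrt{q_f}\,\psi_n\|_2^2\,dm_n(f)\leq\delta.$$
\end{lem}

\begin{proof}
By \eqref{max}, the relative entropy of $\Pi$ with respect to $m\otimes\nu$ is $\Lambda$. By the variational formula for relative entropy, there is a continuous $q>0$ with
$$\int q\,d(m\otimes\nu)=1,\qquad\int\log q\,d\Pi\geq\Lambda-\delta.$$
The relative entropy of $\Pi$ with respect to $q\cdot m\otimes\nu$ is then at most $\delta$. This implies the first inequality.

Let $s=d^{-k}J_f/q$, which is continuous, and let $v_n=u_n/s$. Then
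$$\int v_n\,d\Pi_n\leq\int q\,d(m_n\otimes\gamma_n\vol)\to1.$$
Let $(V,S)$ be any limit in law of $(v_n,s)$ under $\Pi_n$. Since $\Pi_n\to\Pi$, the variable $\log S$ is integrable and $\E\log S=\Lambda-\int\log q\,d\Pi\leq\delta$. By \eqref{phase} and uniform integrability, $\E(VS)^b\geq1$ for $0<b<1$. As $b\downarrow0$, the function $(t^b-1)/b$ decreases to $\log t$, so $\E\log(VS)\geq0$. Thus $\E\log V\geq-\delta$, and $\E\sqrt V\geq e^{-\delta/2}$ by Jensen's inequality. Now
$$\int\sqrt{v_n}\,d\Pi_n=\int\big\langle U_f|\psi_n|,\sqrt{q_f}\,|\psi_n|\big\rangle\,dm_n(f).$$
It follows that
$$\limsup_{n\to\infty}\int\big\|U_f|\psi_n|-\sqrt{q_f}\,|\psi_n|\big\|_2^2\,dm_n(f)\leq2-2e^{-\delta/2}\leq\delta.$$
The first part of \eqref{phase} restores the phases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
We may assume that $\psi_n\to\psi$ weakly in $L^2$, and that $w_n=\psi_n-\psi$ has a defect measure $\kappa$. By (D1), the projection of $\kappa$ is $\nu-|\psi|^2\vol$. In particular both this projection and $|\psi|^2\vol$ are bounded by $\nu$. We claim that for $m$-a.e.\ $f$,
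\begin{equation}\label{limit}
U_f\psi=z\sqrt{\rho_f}\,\psi,\qquad d^{-k}f^*\kappa=\rho_f\kappa.
\end{equation}

Let $q$ be given by Lemma \ref{almost}. By Skorokhod's theorem there are random maps $f_n\to f$ with laws $m_n$ and $m$. By Fatou's lemma, the random variable
$$e=\liminf_{n\to\infty}\|U_{f_n}\psi_n-z\sqrt{q_{f_n}}\,\psi_n\|_2$$
satisfies $\E e^2\leq\delta$. For each outcome, take a subsequence realizing the lower limit. The operators $U_{f_n}$ converge strongly to $U_f$, and $U_{f_n}w_n\to0$ weakly. Therefore
$$\|U_f\psi-z\sqrt{q_f}\,\psi\|_2\leq e,\qquad\limsup\|U_{f_n}w_n-z\sqrt{q_f}\,w_n\|_2\leq2e.$$
The measure $\kappa$ gives no mass to the critical set of $f$ or to its image. By (D2)--(D4),
$$\|d^{-k}f^*\kappa-q_f\kappa\|\leq2e\Big(1+\Big(\int q_f\,d\nu\Big)^{1/2}\Big).$$
We take expectations and replace $q$ by $\rho$, using the first inequality of Lemma \ref{almost}. The mean error in each equation of \eqref{limit} is then $O(\sqrt\delta)$. As $\delta$ is arbitrary, the claim follows.

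Write the projection of $\kappa$ as $\varphi\nu$. Projecting \eqref{limit} gives $\varphi(f(x))=\varphi(x)$ for $\Pi$-a.e.\ $(f,x)$, so $\varphi$ is constant. If this constant were positive, then by \eqref{limit} the conditional measures of $\kappa$ would form an invariant field. This is excluded by Theorem \ref{nofield}. Hence $\kappa=0$. This means that $\psi_n\to\psi$ in $L^2$, and that $\nu=h_m\vol$ with $h_m=|\psi|^2$.

By \eqref{limit}, the phase $\zeta=\psi/|\psi|$ satisfies $\zeta(f(x))=z\zeta(x)$ almost surely. As the chain is mixing, $\zeta$ is constant. Along a subsequence, $h_n=\gamma_n^{1/p_n}e^{i\alpha_n}\to\zeta h_m$ almost everywhere. Since $\|h_n\|_1\leq1=\|h_m\|_1$, the convergence also holds in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The operator $Q_{m'}$ preserves the integral, so it acts on the subspace $L^p_0$ of functions of mean zero. We claim that there are $p_0>1$ and a neighborhood $\mathcal{U}$ of $m$ such that its spectral radius on $L^p_0$ is less than $1$ for all $m'\in\mathcal{U}$ and $1<p\leq p_0$.

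Otherwise there are $m_n\to m$ and $p_n\to1$ for which this radius is at least $1$. A point $z_n$ of the spectrum with maximal modulus is an approximate eigenvalue. So there are $h_n\in L^{p_n}_0$ satisfying the hypotheses of Proposition \ref{compact}. A subsequence converges in $L^1$ to $\zeta h_m$, whose integral is not zero. This contradiction proves the claim.

Let $m'\in\mathcal{U}$ and $p=p_0$. Since $Q_{m'}1-1\in L_0^p$, the sequence $Q_{m'}^n1$ converges exponentially fast in $L^p$. Its limit is the density $h_{m'}$ of $\nu_{m'}$. This gives (i), and (ii) follows by writing $h$ as a constant plus an element of $L^p_0$.

Finally, let $m_n\to m$ and choose $p_n\to1$. Apply Proposition \ref{compact} to $h_n=h_{m_n}/\|h_{m_n}\|_{p_n}$ and $z_n=1$. Along a subsequence $h_n\to h_m$ in $L^1$. Integrating shows that $\|h_{m_n}\|_{p_n}\to1$, so $h_{m_n}\to h_m$ in $L^1$. As this applies to every sequence $m_n\to m$, the last assertion follows.
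\end{proof}

\section{Limit theorems for bounded observables}

\begin{proof}[Proof of Theorem \ref{CLT}]
Let $p'$ be the exponent conjugate to $p$. The operator $P$ is the adjoint of $Q_m$ with respect to $\vol$. Since $\int\varphi\,d\nu=0$, property (ii) gives $\|P^n\varphi\|_{L^{p'}}\leq C\vartheta^n\|\varphi\|_\infty$. By (i) and H\"older's inequality,
$$\|P^n\varphi\|_{L^1(\nu)}\leq C'\vartheta^n\|\varphi\|_\infty,\qquad\|P^n\varphi\|^2_{L^2(\nu)}\leq C'\vartheta^n\|\varphi\|^2_\infty.$$
Under $\mu$, the sequence $F_{\lambda,n}(x),\dots,F_{\lambda,1}(x),x$ is distributed as the stationary chain of pre-images. So the correlation in the statement equals $\int\psi\,P^n\varphi\,d\nu$, and the first assertion follows. In particular the chain is ergodic.

The series $g=\sum_{n\geq0}P^n\varphi$ converges in $L^2(\nu)$, and $\varphi=g-Pg$. By the theorem of Gordin and Lif\v{s}ic \cite{GL}, the normalized sums along the chain converge in law to a centered Gaussian of variance
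$$\|g\|^2_{L^2(\nu)}-\|Pg\|^2_{L^2(\nu)}=\int\big|g(x)-Pg(f_0(x))\big|^2d\mu.$$
The sums along forward orbits have the same distribution. If the variance vanishes, then $\varphi(x)=u(f_0(x))-u(x)$ with $u=Pg$. Conversely, the sums of such a function are bounded in $L^2$, so the variance vanishes.
\end{proof}

\section{Stationary measures of the forward chain}

\begin{proof}[Proof of Theorem \ref{forward}]
By Theorem \ref{formula}, the edge measure $m\otimes\eta$ is regular. By Proposition \ref{flatness}, $\eta$ is flat along a sequence $r_j$. Local diffeomorphisms preserve sets of zero volume, so by regularity and ergodicity $\eta$ is either absolutely continuous or singular. Suppose that it is singular.

For $\alpha\ll\eta$, let $M_j\alpha$ be the density obtained by spreading the $\alpha$-mass of each cell of $\D_{r_j}$ uniformly over that cell. Since $\eta$ is singular, $\sqrt{M_j\eta}\to0$ weakly in $L^2$. Along a subsequence it has a defect measure $\kappa$, which projects to $\eta$ by (D1).

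If $\alpha=\varphi\eta$, then $\sqrt{M_j\alpha}$ has defect measure $\varphi\kappa$. For continuous $\varphi$ this follows from (D2) and (D3). The general case follows by approximation in $L^1(\eta)$, using (D3) and $\|\sqrt a-\sqrt b\|_2^2\leq\|a-b\|_1$.

Take $f$ with $f_*\eta\ll\eta$, and an open set $O$ such that $f$ is a diffeomorphism near $\overline O$. Put $\alpha=\eta|_O$ and $f_*\alpha=\varphi\eta$. Let $x$ be an $\alpha$-typical point. By flatness, the density of $f_*(M_j\alpha\cdot\vol)$ equals $(1+o(1))M_j(f_*\alpha)$ uniformly on the cell of $f(x)$. The two densities have the same total mass, so their $L^1$ distance tends to $0$. By (D3) and (D4),
$$f_*(\kappa|_O)=\varphi\kappa.$$
Disintegrating over $\eta$, we obtain $f_*\kappa_x=\kappa_{f(x)}$ for $\eta$-a.e.\ $x\in O$. So $m\otimes\eta$ has an invariant field. By Lemma \ref{equal} its Lyapunov exponents are all equal, contrary to the hypothesis.
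\end{proof}

\end{document}
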